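\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\sH{\mathcal{H}}
\newcommand\sD{\mathcal{D}}
\newcommand\sM{\mathcal{M}}
\newcommand\tth{\tilde\theta}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the basin of attraction theorem for non-convex
inverse problems with low-dimensional models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traonmilin, Aujol and Leclaire gave explicit basins of attraction for gradient
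descent in linear inverse problems with a parametrized low-dimensional model,
under a restricted isometry property. We prove their general theorem, noise
included, in about one page of elementary calculus. A single inequality, followed
along the gradient step, keeps the iterates in the basin and telescopes to give
convergence. The argument never leaves the basin, so the regularity that was
required on a neighborhood of twice the radius is needed only on the basin itself.

\medskip\noindent\emph{Keywords:} basin of attraction, gradient descent,
restricted isometry property, star-convexity.
\end{abstract}

\section{Introduction}

Consider the recovery of a signal $x_0$ from $m$ measurements
\[
 y = Ax_0+e \in \bC^m ,
\]
where $e$ is a noise. The signal belongs to the dual $\sD^*$ of a space $\sD$ of
test functions, and $A:\sD^*\to\bC^m$ is linear and weak-* continuous. It is known
in advance that $x_0$ lies in a model set $\Sigma\subset\sD^*$, such as a cone of
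low-rank matrices, of separated spikes or of Gaussian mixtures. A natural estimate
of $x_0$ minimizes $\|Ax-y\|_2^2$ over $\Sigma$, which is a non-convex problem.
The main theorem of Traonmilin, Aujol and Leclaire \cite[Section 2.5]{TAL}
describes a set of initial points from which gradient descent solves it. The
purpose of this note is to give a simpler proof of that theorem.

\subsection{Parametrization of the model set}

Let $\phi:\bR^d\to\sD^*$ be a map whose range contains $\Sigma$, and suppose that
$\Theta:=\phi^{-1}(\Sigma)$ is open. Throughout, $\theta^*$ is a global minimizer
over $\Theta$ of
\[
 g(\theta):=\|A\phi(\theta)-y\|_2^2 ,
\]
and $g^*:=g(\theta^*)$. Because $x_0\in\Sigma=\phi(\Theta)$, we have
$g^*\le\|e\|_2^2$.

\subsection{Basin of attraction and gradient descent}

Given a step $\tau>0$ and a starting point $\theta_0$, the algorithm is
\begin{equation}\label{eq:gd}
 \theta_{n+1}=\theta_n-\tau\nabla g(\theta_n).
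\end{equation}

\begin{definition}[Basin of attraction, \cite{TAL}]
A set $\Lambda\ni\theta^*$ is a $g$-basin of attraction of $\theta^*$ if, for some
$\tau_0>0$, the iterates \eqref{eq:gd} satisfy $g(\theta_n)\to g^*$ whenever
$\theta_0\in\Lambda$ and $0<\tau\le\tau_0$.
\end{definition}

The information available on $g$ is local, and this creates a circularity. The
usual proof that a step does not move away from a minimizer applies Taylor's
formula along the step. To do so, one must already know that the step stays where
$g$ is controlled.

\subsection{Related work}

The only earlier proof of the theorem that we know is the original one
\cite[Section 6.5]{TAL}. It first shows that $g$ is convex on the segment from a
point to a nearest minimizer, and that the Hessian is bounded above. It breaks the
circularity by working on a neighborhood of twice the radius: it bounds the
gradient, restricts the step so that the next iterate lands in this larger set,
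and then shows that the iterate is back in the basin. Convergence is proved
separately, by deriving and solving a quadratic recursion for $g(\theta_n)-g^*$.
Our estimates of second derivatives are those of \cite{TAL}, which go back to the
study of spikes in \cite{TA}, and we reprove them. It is the remainder of the
argument that we replace.

The inequality that we telescope is classical for smooth convex functions
\cite{BT}. Such telescoping is known to need convexity only towards a minimizer
(star-convexity \cite{NP}); see \cite[Theorem 1]{GGK}, where the hypotheses hold
on the whole space and the circularity does not arise. Comparison with the
\emph{nearest} minimizer is used in \cite{NNG}, and in the aiming condition of
\cite{LDBDM}. The latter work includes a local analysis around the set of
minimizers, with quadratic growth and again with a doubled radius. Local results
for the Landweber iteration are also close in spirit (see \cite{Kin} and its
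references), but with noisy data that iteration is stopped early. Finally, the
continuity argument with which we localize the classical inequality is the
familiar bootstrap from the theory of differential equations. None of these
devices is new, and no result from these papers is assumed below.

\subsection{Contributions}

\begin{itemize}
\item We obtain stability and convergence from the same inequality. The idea is
that a step could only leave the basin by first passing through a point of the
basin where $g<g^*$. The larger neighborhood, the bound on the gradient, the
second restriction on the step and the quadratic recursion all disappear.
\item As a result, Theorem~\ref{th:main} has weaker hypotheses than the theorem of
\cite{TAL}. The two general corollaries of \cite{TAL} follow in a few lines, one
of them without its uniqueness hypothesis.
\end{itemize}

\section{Explicit basins of attraction}\label{sec:main}

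\subsection{Definitions}

We recall the framework of \cite{TAL}. The map $\phi$ is \emph{weak-* Gateaux
differentiable} if, for all $\theta$ and $v$, the quotient
$(\phi(\theta+hv)-\phi(\theta))/h$ has a weak-* limit $\partial_v\phi(\theta)$ as
$h\to0$, and this limit is linear in $v$. It is \emph{twice} weak-* Gateaux
differentiable if every $\partial_v\phi$ has the same property. The derivatives
need not be continuous. Errors are measured in a Hilbert space
$\sH\supset\Sigma$.

\begin{definition}[Restricted isometry property]
We say that $A$ has the RIP with constant $\gamma\in[0,1)$ when
\[
 (1-\gamma)\|x-x'\|_\sH^2\le\|A(x-x')\|_2^2\le(1+\gamma)\|x-x'\|_\sH^2
 \qquad\text{for all } x,x'\in\Sigma .
\]
\end{definition}

\begin{assumption}[Compatibility of the norm]\label{as:norm}
For $\theta\in\Theta$ and $v\in\bR^d$, the quotient
$\|\phi(\theta+hv)-\phi(\theta)\|_\sH/h$ converges as $h\downarrow0$. Its limit is
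denoted by $\|\partial_v\phi(\theta)\|_\sH$.
\end{assumption}

\subsection{Indeterminacy of the parametrization}

Several parameters may represent the same signal, so we measure distances to
\[
 \sM:=\{\tth\in\bR^d:\phi(\tth)=\phi(\theta^*)\}.
\]
On this set $g=g^*$. It is closed when $\phi$ is weak-* continuous, and then every
$\theta$ has a nonempty set $p(\theta)$ of nearest points in $\sM$. We put
\[
 \delta(\theta):=\min_{\tth\in\sM}\|\theta-\tth\|_2,
 \qquad
 \Lambda_\beta:=\{\theta\in\bR^d:\delta(\theta)<\beta\}.
\]

\subsection{Convergence under the restricted isometry property}

\begin{assumption}[Regularity at radius $\beta$]\label{as:tech}
There are constants $C>0$ and $M_1,M_2\ge0$ such that, for all
$z\in\Lambda_\beta$, $\tth\in\sM$ and $v,w\in\bR^d$:
\begin{enumerate}
\item $\phi(z)\in\Sigma$;
\item $\|\phi(z)-\phi(\theta^*)\|_\sH\le C\,\delta(z)$;
\item $\|A\partial_v\phi(\tth)\|_2\le M_1\|v\|_2$;
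\item $\|A\partial_w\partial_v\phi(z)\|_2\le M_2\|v\|_2\|w\|_2$.
\end{enumerate}
\end{assumption}

With these constants we associate
\[
 R:=\sqrt{1+\gamma}\,C\beta+\|e\|_2,
 \qquad
 L:=2(M_1+\beta M_2)^2+2M_2R .
\]

\begin{theorem}\label{th:main}
\textbf{Framework hypotheses:} $A$ is linear, weak-* continuous and has the RIP
with constant $\gamma$; $\phi$ is weak-* continuous and twice weak-* Gateaux
differentiable; Assumption~\ref{as:norm} holds.

\noindent\textbf{Specific hypotheses:} Assumption~\ref{as:tech} holds at a radius
$\beta>0$, and each $\theta\in\Lambda_\beta$ has a nearest point
$\tth\in p(\theta)$ for which $u:=\tth-\theta$ satisfies
\begin{equation}\label{eq:ratio}
 (1-\gamma)\|\partial_u\phi(z)\|_\sH^2\ \ge\ R\,\|A\partial_u^2\phi(z)\|_2
 \qquad\text{for } z=\theta+tu,\quad 0<t<1 .
\end{equation}

Under these hypotheses, if $\theta_0\in\Lambda_\beta$, $\tau>0$ and $\tau L\le1$,
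the iterates \eqref{eq:gd} remain in $\Lambda_\beta$ and
\begin{equation}\label{eq:rate}
 0\le g(\theta_n)-g^*\le\frac{\delta(\theta_0)^2}{2\tau n}\qquad(n\ge1).
\end{equation}
In particular, $\Lambda_\beta$ is a $g$-basin of attraction of $\theta^*$.
\end{theorem}

The proof is in Section~\ref{sec:proof}.

\begin{remark}[Comparison with the original statement]
Condition \eqref{eq:ratio} is the ratio condition of \cite{TAL} with its
denominator cleared, required only inside the segment. In \cite{TAL}, the four
items of Assumption~\ref{as:tech} are imposed on $\Lambda_{2\beta}$. Hence
Theorem~\ref{th:main} contains the original theorem, with the same basin and the
same noise level. A remark in \cite{TAL} indicates that $2\beta$ can be lowered to
$\beta+\eta$ at the price of a smaller step, and to $\beta$ in particular
examples. Here $\beta$ suffices in general.
\end{remark}

\begin{remark}[Meaning of $\Lambda_\beta$]\label{rk:reading}
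The displayed definition of $\Lambda_\beta$ in \cite{TAL} has $\theta\in\Theta$ in
place of $\theta\in\bR^d$, which would make item 1 of Assumption~\ref{as:tech}
vacuous. The proof in \cite{TAL} uses the definition adopted here: it deduces
$\phi(\theta)\in\Sigma$ from $\delta(\theta)<2\beta$ by item 1. With the other
reading the statement is false, as Section~\ref{sec:example} shows.
\end{remark}

The first corollary gives a formula for the radius. Unlike its counterpart in
\cite{TAL}, it allows points with several nearest points in $\sM$, and it involves
no infimum over segments.

\begin{corollary}\label{cor:radius}
Suppose that the framework hypotheses hold, as well as Assumption~\ref{as:tech} at
a radius $\beta_1>0$. Let
\[
 \kappa:=\inf\frac{\|\partial_v\phi(z)\|_\sH^2}{\|A\partial_v^2\phi(z)\|_2},
 \qquad
 \beta_2:=\frac{(1-\gamma)\kappa-\|e\|_2}{C\sqrt{1+\gamma}},
\]
where the infimum runs over the pairs $(z,v)$ with $z\in\Lambda_{\beta_1}$,
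$p(z)=\{z+v\}$ and a nonzero denominator ($\inf\emptyset=+\infty$). If
$\beta_2>0$, the conclusions of Theorem~\ref{th:main} hold with
$\beta=\min(\beta_1,\beta_2)$.
\end{corollary}

The second corollary bounds the error on the signal.

\begin{corollary}\label{cor:recovery}
The iterates in Theorem~\ref{th:main} satisfy, for $n\ge1$,
\[
 \|\phi(\theta_n)-x_0\|_\sH^2\le
 \frac{4\|e\|_2^2}{1-\gamma}+\frac{\delta(\theta_0)^2}{(1-\gamma)\tau n}.
\]
\end{corollary}

Both corollaries are proved in Section~\ref{sec:cor}.

\section{Conclusion}

The RIP serves only to bound second derivatives of $g$. Once these bounds are
known, the theorem of \cite{TAL} follows from the classical one-step inequality of
convex optimization, which itself prevents the step from leaving the ball where it
is valid. The rate obtained is $O(1/n)$, as in \cite{TAL}. Linear rates are known
for spikes \cite{TABL}; we have not studied them in the general framework.

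\section{Annex}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\noindent\textbf{Second derivatives.}
Let $r:=A\phi-y$. Being linear and weak-* continuous, $A$ commutes with
directional derivatives. So $g=\|r\|_2^2$ is twice differentiable along every
line, with $\partial_vg=2\re\langle A\partial_v\phi,r\rangle=\langle\nabla
g,v\rangle$ and
\begin{equation}\label{eq:second}
 \partial_v^2g=2\|A\partial_v\phi\|_2^2+2\re\langle A\partial_v^2\phi,r\rangle .
\end{equation}
At any $z\in\Lambda_\beta\subset\Theta$ we have three bounds.
\begin{itemize}
\item[(a)] $\|r(z)\|_2\le\|A(\phi(z)-\phi(\theta^*))\|_2+\sqrt{g^*}\le R$, by the
RIP, item 2 and $g^*\le\|e\|_2^2$.
\item[(b)] $\|A\partial_v\phi(z)\|_2\le(M_1+\beta M_2)\|v\|_2$, by items 3 and 4
and the mean value inequality on the segment from a point of $p(z)$ to $z$, which
lies in $\Lambda_\beta$.
\item[(c)] $\|A\partial_v\phi(z)\|_2^2\ge(1-\gamma)\|\partial_v\phi(z)\|_\sH^2$:
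apply the RIP to $\phi(z+hv)$ and $\phi(z)$, which lie in $\Sigma$ for small $h$,
divide by $h^2$ and let $h\downarrow0$.
\end{itemize}
Fix $\theta\in\Lambda_\beta$, and take $\tth$ and $u$ as in \eqref{eq:ratio}. We
apply the Cauchy--Schwarz inequality to the last term of \eqref{eq:second}. By
(a), (b) and item 4, $\partial_v^2g\le L\|v\|_2^2$ on $\Lambda_\beta$. By (a), (c)
and \eqref{eq:ratio}, $\partial_u^2g(\theta+tu)\ge0$ for $0<t<1$.

\medskip
\noindent\textbf{The gradient step.}
Let $B\subset\Lambda_\beta$ be the open ball with center $\tth$ and radius
$\beta$; it contains $\theta$. Put $q:=\nabla g(\theta)$ and $z_s:=\theta-sq$ for
$0\le s\le\tau$. \emph{If $z_s\in B$}, the segments $[\theta,\tth]$ and
$[\theta,z_s]$ both lie in $B$. The Taylor--Lagrange formula, which needs no
continuity of second derivatives, and $sL\le1$ then give
\begin{equation}\label{eq:taylor}
 g^*\ge g(\theta)-\langle q,\theta-\tth\rangle,
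 \qquad
 g(z_s)\le g(\theta)-\tfrac s2\|q\|_2^2 .
\end{equation}
Therefore, whenever $z_s\in B$,
\begin{equation}\label{eq:key}
\begin{split}
 \|z_s-\tth\|_2^2
 &=\delta(\theta)^2-2s\Big(\langle q,\theta-\tth\rangle-\tfrac s2\|q\|_2^2\Big)\\
 &\le\delta(\theta)^2-2s\big(g(z_s)-g^*\big)\ \le\ \delta(\theta)^2 ,
\end{split}
\end{equation}
where the last inequality holds because $B\subset\Theta$. Thus the continuous
function $s\mapsto\|z_s-\tth\|_2$ on $[0,\tau]$ takes no value in the nonempty
interval $(\delta(\theta),\beta)$. It starts at $\delta(\theta)$, so by the
intermediate value theorem it stays below $\beta$. Hence $z_\tau\in B$, and
\eqref{eq:taylor} and \eqref{eq:key} hold at $s=\tau$.

Apply this to $\theta=\theta_0,\theta_1,\dots$ in turn. All iterates lie in
$\Lambda_\beta$, the sequence $g(\theta_n)$ is nonincreasing, and, since
$\delta(z_\tau)\le\|z_\tau-\tth\|_2$,
\[
 0\le 2\tau\big(g(\theta_k)-g^*\big)\le\delta(\theta_{k-1})^2-\delta(\theta_k)^2
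 \qquad(k\ge1).
\]
Summing over $k=1,\dots,n$ gives \eqref{eq:rate}. \qed

\begin{remark}
In this proof, $L$ may be replaced by any number such that
$\partial_v^2g\le L\|v\|_2^2$ on $\Lambda_\beta$. So \eqref{eq:rate} holds for
every step allowed in the proof of \cite{TAL}.
\end{remark}

\subsection{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Assumption~\ref{as:tech} holds at the radius $\beta\le\beta_1$, and
$\beta\le\beta_2$ means that $R\le(1-\gamma)\kappa$. Let $\theta\in\Lambda_\beta$,
$\tth\in p(\theta)$, $u=\tth-\theta$ and $z=\theta+tu$ with $0<t<1$. To check
\eqref{eq:ratio} we may assume that $A\partial_u^2\phi(z)\neq0$, so that $u\neq0$.
Apart from $\tth$, the closed ball with center $z$ and radius $\|z-\tth\|_2$ lies
in the open ball with center $\theta$ and radius $\delta(\theta)$, which misses
$\sM$. This gives the standard fact that $p(z)=\{\tth\}$. The pair $(z,(1-t)u)$ is
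therefore admissible in the definition of $\kappa$. The quotient defining $\kappa$
is unchanged when $v$ is multiplied by a positive number, so \eqref{eq:ratio}
follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:recovery}]
Both $\phi(\theta_n)$ and $x_0$ are in $\Sigma$, so the RIP gives
\[
 (1-\gamma)\|\phi(\theta_n)-x_0\|_\sH^2\le\|r(\theta_n)+e\|_2^2
 \le2g(\theta_n)+2\|e\|_2^2 .
\]
We conclude with \eqref{eq:rate} and $g^*\le\|e\|_2^2$.
\end{proof}

\subsection{Example for Remark~\ref{rk:reading}}\label{sec:example}

This example is not used in the proofs above. Take $\sD^*=\sH=\bR^2$,
$\Sigma=\bR\times(0,\infty)$, $Ax=x$ and $y=x_0=(0,1)$. Let $\chi$ be a smooth
function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For
$\varepsilon>0$, set
\[
 \phi(a,b):=\big(\varepsilon a\chi(b)+b+5,\ b\big).
\]
Then $\Theta=\bR\times(0,\infty)$, $\theta^*=(-6/\varepsilon,1)$ and $g^*=0$. On
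the convex set $\Theta$ the map $\phi$ is affine and injective. Once restricted to
$\Theta$, the hypotheses of the theorem therefore hold at every radius, with
$\gamma=M_2=0$. Choose $\beta>6/\varepsilon$, so that
$\theta_0:=(0,1)\in\Lambda_\beta\cap\Theta$.

As $\varepsilon\to0$, $\nabla g(a,b)$ tends to $(0,4b+8)$ uniformly on $[-1,1]^2$.
Fix $\varepsilon$ so small that $|\partial_ag|\le1$ and $\partial_bg\ge2$ on this
square, and let $0<\tau\le1/4$. Up to and including the first iterate
$(a_n,b_n)$ outside the square, we have $2|a_n|\le2n\tau\le1-b_n$. So such an
iterate exists, and it has $b_n<-1$. In the half-plane $b<-1$ we have
$g=2(b+2)^2+18$, and each step multiplies $b+2$ by $1-4\tau$. The iterates remain
in this half-plane, and $g(\theta_n)\to18\neq g^*$.

\end{document}
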